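# Collective Rotation and Noise-Induced Slowing of Linearly Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinitely many oscillators with linear global coupling, an arbitrary periodic force, and white or Ornstein–Uhlenbeck noise. Above an exactly characterized depinning threshold, a unique periodic state attracts every initial condition exponentially, at every coupling and noise strength. We obtain its frequency, with error bounds, for weak noise and for fast driving at arbitrary noise strength. The results disprove the conjecture of Moro and Sánchez that noise always accelerates such systems. For a sinusoidal force, weak noise accelerates at every drive if and only if the correlation time is zero or at least the inverse coupling. Strong noise of any positive correlation time slows a fast rotation, and in a ratchet potential even white noise can do so.

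---

Populations of noisy phase oscillators describe Josephson arrays, growing surfaces and excitable media [1–3]. Their most accessible observable is the collective frequency. Moro and Sánchez [1] computed its weak-noise correction by a formal two-scale expansion. They stated that the correction is positive for linear coupling and white noise, conjectured that this holds for linearly coupled systems in general, and attributed slowing down to nonlinear, frustrated coupling. Apart from specially solvable examples [4], the proofs of collective periodic motion known to us for such mean-field diffusions are perturbative [5–7]. The closest, by Luçon and Poquet [6], treats linear coupling and white noise when the individual dynamics is slow compared with the coupling. For a single uncoupled oscillator, weak Ornstein–Uhlenbeck noise is known to lower the frequency [8].

In this paper we establish the collective rotation without any small parameter, and then decide the conjecture. The model is

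$$\dot\phi_i=\omega-f(\phi_i)+\frac{\kappa}{N}\sum_{j=1}^N(\phi_j-\phi_i)+\sigma\eta_i ,\qquad \kappa,\sigma>0 . \tag{1}$$

Here $f=V'$ is smooth, nonconstant and $2\pi$-periodic. An overbar denotes the average over a period, and $\bar V=0$. The noises are independent and stationary, with $\tau\,d\eta=-\eta\,dt+dW$. The value $\tau=0$ means white noise. The case studied in [1] is $f=a\sin\phi$.

As in [1], we first let $N\to\infty$ [9]. With $F=\omega-f$ and $\langle\cdot\rangle$ the noise average,

$$\dot\phi=F(\phi)+\kappa(m-\phi)+\sigma\eta,\qquad m=\langle\phi\rangle . \tag{2}$$

The initial phase is any integrable random variable independent of the future increments of $W$. We compare $\omega_{\rm eff}=\lim_{t\to\infty}m(t)/t$ with the noiseless frequency $\Omega=1/\overline{F^{-1}}$, defined for $\omega>\max f$.

Put $D=\sigma^2/2$, $M=\max|f|/\kappa$ and $L=\max|f'|$. The letters $C,c,\lambda$ denote positive constants. Let $y$ be the stationary Gaussian solution of $\dot y=-\kappa y+\sigma\eta$, with variance

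$$S=\frac{\sigma^2}{2\kappa(1+\kappa\tau)} .$$

Then $|\dot m|\le\max|F|$, and $\xi=\phi-m-y$ satisfies

$$\dot\xi=-\kappa\xi-f(\phi)+\langle f(\phi)\rangle,\qquad |\xi(t)|\le|\xi(0)|e^{-\kappa t}+2M . \tag{3}$$

We begin with one oscillator driven by a prescribed function $h$,

$$\dot\phi=F(\phi)+\kappa[h(t)-\phi]+\sigma\eta . \tag{4}$$

Its response is $J(s,t)=\partial\phi(t)/\partial\phi(s)=\exp\int_s^t[F'(\phi)-\kappa]$. For $\kappa<L$ this can grow along individual paths. We show that nevertheless

$$\langle J(s,t)\mid\text{past up to }s\rangle\le Ce^{-\lambda(t-s)}, \tag{5}$$

uniformly in $h$ and in the state at time $s$.

Fix $t$. Let $w_r(x)$ be the mean of $\phi(t)$ given $\phi(r)=x$ and $\eta(r)$. It increases with $x$. Set $\Delta_r=\sup[w_r(x+B)-w_r(x)]$, the supremum being over $x$ and $\eta(r)$, with $B$ chosen below.

Take a fixed smooth bump $\psi\ge0$, translated to have support in $(r-1,r)$ and normalized so that $\Xi=\int(\psi+\tau\dot\psi)\,dW$ is standard normal. Then $\eta=\Xi\psi+\tilde\eta$, with $\tilde\eta$ independent of $\Xi$. Condition on $\tilde\eta$, which also fixes $\eta(r)$. For $\ell\ge1$, the solution starting from $x$ at time $r-\ell$ reaches at time $r$ a point $\Phi(x,\Xi)$ with

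$$|\Phi(x,\Xi)-z_0-e^{-\kappa\ell}x-b\Xi|\le M .$$

Here $z_0$ does not depend on $x$ or $\Xi$, and $b=\sigma\int e^{-\kappa(r-s)}\psi(s)\,ds>0$. If $Be^{-\kappa\ell}\le1$ and $z_1=z_0+e^{-\kappa\ell}x$, the average over $\Xi$ of $w_r(\Phi(x+B,\Xi))-w_r(\Phi(x,\Xi))$ is at most

$$\int {\rm Prob}\big(|z-z_1-b\Xi|\le M+1\big)\,dw_r(z).$$

Cut the line into intervals of length $B$, one of them centered at $z_1$. That interval contributes at most ${\rm Prob}(|b\Xi|\le M+1)\Delta_r$. The others together contribute $o(1)\Delta_r$ as $B\to\infty$. Choosing $B$ and then $\ell$ large gives $\Delta_{r-\ell}\le\rho\Delta_r$ with $\rho<1$. Since $\Delta_r\le Be^{L(t-r)}$, iteration yields $\Delta_r\le Ce^{-\lambda(t-r)}$.

Now take $\ell=1$ and $r=s+1\le t$; for $t<s+1$, (5) is trivial. We have $\partial_x\Phi\le e^L$ and $\partial_\Xi\Phi=\sigma\int J(s',r)\psi(s')\,ds'\ge c$. Gaussian integration by parts gives

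$$w_s'(x)\le C\langle\partial_\Xi w_r(\Phi)\rangle=C\big\langle\Xi\,[w_r(\Phi(x,\Xi))-w_r(\Phi(x,0))]\big\rangle\le C'\Delta_r .$$

This proves (5).

Let $h$ have at most linear growth. By (5), the solutions of (4) started from $0$ at time $s$ converge in $L^1$, as $s\to-\infty$, to a solution $X_h$. The map $\mathcal Th=\langle X_h\rangle$ commutes with time shifts and with adding $2\pi$. Differentiating along the segment between two drives $g$ and $h$ gives

$$\mathcal Th(t)-\mathcal Tg(t)=\int_{-\infty}^tK(t,s)[h(s)-g(s)]\,ds,\qquad \kappa e^{-(\kappa+L)(t-s)}\le K\le Ce^{-\lambda(t-s)} . \tag{6}$$

Here $K$ is the average of $\kappa\langle J\rangle$ over the segment. Likewise $\langle|X_h-X_g|\rangle\le\int K|h-g|$. Fixed points of $\mathcal T$ give solutions of (2) for all times, with $|\xi|\le2M$. Any solution of (2), with $m$ extended to $t<0$, satisfies $\langle|\phi-X_m|\rangle\le Ce^{-\lambda t}$.

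We can now locate the depinning transition. For constant $h$, the process $X_h$ is stationary and depends on $h$ and $\omega$ only through $z=h+\omega/\kappa$. Put $P(z)=\langle f(X_h)\rangle$, a continuous periodic function. Averaging (4) gives $\kappa(\mathcal Th-h)=\omega-P(z)$. Pinned states therefore exist exactly when

$$\min P\le\omega\le\omega_C\equiv\max P . \tag{7}$$

Since $\Phi(x,\cdot)$ is continuous and onto, $X_h$ has full support. Hence $\omega_C<\max f$ for every $\sigma>0$.

In the range (7), let $X$ be a pinned state. Then $\frac{d}{dt}\langle(\phi-X)_+\rangle\le L\langle(\phi-X)_+\rangle$. At time $t_0$, shift $X$ by a multiple of $2\pi$ so that its mean lies in $m(t_0)+4M+[0,2\pi]$. By (3), and by the symmetric argument from below,

$$|m(t_0+\ell)-m(t_0)|\le4M+2\pi+Ce^{L\ell-\kappa t_0}.$$

Letting $t_0\to\infty$ and then $\ell\to\infty$ shows that $\omega_{\rm eff}=0$.

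For white noise, the usual self-consistent Gibbs density [10] gives

$$P(z)=-D\,\partial_z\ln\int e^{-[V(x)+\kappa(x-z)^2/2]/D}\,dx .$$

As $\sigma\to0$ this density concentrates within $\pi$ of $z$, because moving any farther point by $2\pi$ toward $z$ lowers its energy. Thus $\limsup_{\sigma\to0}\omega_C\le\pi\kappa$. The expansion of $\omega_C$ around $a$ in [1] therefore cannot hold when $\kappa<a/\pi$.

We turn to the depinned phase, $\omega>\omega_C$. The case $\omega<\min P$ follows by reflection. We use order preservation, an idea due to Middleton and to Baesens and MacKay for noiseless sliding states [11]. It has also been applied to invariant measures of mean-field diffusions [12].

Every constant $h$ now satisfies $\mathcal Th-h\ge\delta=(\omega-\omega_C)/\kappa$. Start (2) from $X_0(0)$ and set $m=0$ for $t<0$. Then $m=\mathcal Tm$ for $t\ge0$, and $m(0)>0$. For small $\epsilon>0$, the increment $m(t+\epsilon)-m(t)$ is nonnegative for $t<0$. For $t\ge0$ it solves a Volterra equation with the positive kernel (6). Hence $m$ is nondecreasing. By Arzelà–Ascoli and (6), suitable translates $m(t_n+\cdot)-2\pi k_n$, with $t_n\to\infty$, converge to a nondecreasing fixed point $m_*$.

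Comparing $m_*$ with the constant $m_*(t)$ in (6) gives

$$\delta\le\int_{-\infty}^t K(t,s)[m_*(t)-m_*(s)]\,ds .$$

Since $m_*$ is Lipschitz, it follows that $m_*(t)-m_*(t-R)\ge c$ for a large fixed $R$. Comparing $m_*$ with its own small shifts gives $\dot m_*(t)\ge\kappa\int_{-\infty}^t e^{-(\kappa+L)(t-s)}\dot m_*(s)\,ds$. Together these imply

$$0<c\le\dot m_*\le\max|F| . \tag{8}$$

Any other solution can thus be written as $m(t)=m_*(t+p(t))$, with $p$ Lipschitz. For a solution starting at time $0$, set $p=p(0)$ at negative times. At each $t$, apply (6) to $m$ and to the fixed point $m_*(\cdot+p(t))$. The mean value theorem and (8) give

$$p(t)=\int_{-\infty}^tQ(t,s)p(s)\,ds+e(t). \tag{9}$$

Here $Q(t,\cdot)$ is a probability density with $ce^{-(\kappa+L)(t-s)}\le Q\le Ce^{-\lambda(t-s)}$, and $|e(t)|\le Ce^{-\lambda t}$. If $m$ is a fixed point, then $e=0$.

A Doeblin argument shows that $p$ converges. Regard $Q$ as the kernel of a Markov chain running backward in time. Each step exceeds $1$ with probability bounded below, so the expected number of visits to any unit interval is bounded. Start the chain at $t>t_0$, and let $H(s)$ be the density of its first position below $t_0$. The bound on visits gives

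$$p(t)=\int_{-\infty}^{t_0}H(s)p(s)\,ds+O(e^{-\lambda t_0}),\qquad H(s)\le Ce^{-\lambda(t_0-s)} .$$

It also shows that, for large $R$, the chain jumps over $[t_0,t_0+R]$ with probability at most $1/2$. Therefore $H\ge\gamma$ on $[t_0-1,t_0]$, for some $\gamma\in(0,1/2]$ independent of $t$ and $t_0$. For small $\alpha>0$ define

$$\mathcal D(t_0)=\min_k\,\sup_{s\le t_0}e^{-\alpha(t_0-s)}|p(s)-k| .$$

Take the minimizing $k$ and put $k'=(1-\gamma)k+\gamma\int_{t_0-1}^{t_0}p$. Then $|k'-k|\le\mathcal D(t_0)$. For every $t>t_0$,

$$|p(t)-k'|\le(1-\gamma+C\alpha)\mathcal D(t_0)+Ce^{-\lambda t_0}.$$

Choosing $C\alpha\le\gamma/2$ and $e^{\alpha\ell}=4$, we obtain

$$\mathcal D(t_0+\ell)\le(1-\gamma/2)\mathcal D(t_0)+Ce^{-\lambda t_0}.$$

So $p$ converges exponentially. For a fixed point, the last term is absent and $\mathcal D$ is bounded on the whole line, so $p$ is constant. Applied to $m_*+2\pi$, this gives $m_*(t+T)=m_*(t)+2\pi$ for some $T>0$. We have proved:

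**Theorem 1.** *Let $\kappa,\sigma>0$ and $\tau\ge0$ be arbitrary. In the range (7), $\omega_{\rm eff}=0$. For $\omega>\omega_C$, Eq. (2) has a solution whose law advances by $2\pi$ in a period $T$, and this solution is unique up to time shifts. Every solution converges exponentially in $L^1$ to one of these shifts. In particular, $\omega_{\rm eff}=2\pi/T$ for every initial condition.*

We next compute $\omega_{\rm eff}$ for weak noise, with $\omega>\max f$ fixed. By Theorem 1 we may start from $\phi(0)=y(0)$. Put $Y=\phi-m$, $x=m+\xi$ and $G(\phi)=\int_0^\phi d\phi'/F(\phi')$. The difference $\zeta=G(x)-G(m)$ is comparable to $\xi$ and satisfies

$$\dot\zeta=-\frac{\kappa\xi}{F(x)}+\frac{F(x+y)-F(x)}{F(x)}-\frac{\dot m-F(m)}{F(m)} .$$

Because $\langle Y\rangle=0$, the last term is $O(\langle Y^2\rangle)$. In terms of $L^n$ norms,

$$\|\xi(t)\|_n\le C_n\sigma+C\sup_{s\le t}\|\xi(s)\|_2^2 .$$

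Since $\xi(0)=0$, a continuity argument for $n=2$ gives $Y=O(\sigma)$ in every $L^n$, uniformly in time. Consequently $\vartheta=G(m)$ obeys $\dot\vartheta=1+O(\sigma^2)$, and

$$\dot Y=[F'(m)-\kappa]Y+\sigma\eta+\tfrac12F''(m)\big(Y^2-\langle Y^2\rangle\big)+O(\sigma^3).$$

The linear part has the deterministic propagator

$$E(t,s)=\frac{F(m(t))}{F(m(s))}\,e^{-[\kappa+O(\sigma^2)](t-s)} .$$

Let $Y_1$ be the centered Gaussian solution of the linear part, with $Y_1(0)=y(0)$. Then

$$Y=Y_1+\tfrac12\int_0^tE(t,s)F''(m)\big(Y_1^2-\langle Y_1^2\rangle\big)\,ds+O(\sigma^3).$$

Odd Gaussian moments vanish, so $\langle Y^2\rangle=\langle Y_1^2\rangle+O(\sigma^4)$ and $\langle Y^3\rangle=O(\sigma^4)$.

Let $\phi_0=G^{-1}$ be the noiseless orbit, and define

$$u(t)=\frac1{F(\phi_0(t))},\qquad Z(t)=\Big\langle\Big(\int_{-\infty}^te^{-\kappa(t-s)}u(s)\eta(s)\,ds\Big)^2\Big\rangle .$$

We have $m(s)=\phi_0(\vartheta(t)-t+s)+O(\sigma^2)(t-s)$. Inserting this in $E$ gives $\langle Y_1^2\rangle=\sigma^2F(m)^2Z(\vartheta)+O(\sigma^4)$, up to an exponential transient. Along $\phi_0$, $FF''=-(\ln u)''$. Expanding $\dot m=\langle F(m+Y)\rangle$ therefore yields

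$$\dot\vartheta=1-\tfrac12\sigma^2[Z(\ln u)''](\vartheta)+O(\sigma^4)$$

after the transient. Hence

$$\omega_{\rm eff}=\Omega\,[1+\nu\sigma^2+O(\sigma^4)],\qquad \nu=-\tfrac12\,\overline{Z\,(\ln u)''}. \tag{10}$$

This justifies the expansion of [1] for every $f$ and every $\kappa>0$.

For white noise $\dot Z=u^2-2\kappa Z$, and integration by parts gives, for every $f$,

$$\nu=\frac\kappa2\,\overline{(u^2-2\kappa Z)\ln\frac{u^2}{2\kappa Z}}>0 . \tag{11}$$

For $f=a\sin\phi$ we can evaluate $\nu$ at every $\tau$. Here $\Omega^2=\omega^2-a^2$, and with a suitable time origin $u=(\omega+a\cos\Omega t)/\Omega^2$. With $\varrho=(\omega-\Omega)/a$,

$$-(\ln u)''=2\Omega^2\sum_{n\ge1}(-1)^{n+1}n\varrho^n\cos n\Omega t .$$

The function $Z=\sum Z_ne^{in\Omega t}$ solves

$$\dot Z=-2\kappa Z+2u(t)\int_0^\infty e^{-\kappa s}u(t-s)\langle\eta(s)\eta(0)\rangle\,ds ,$$

so only harmonics $|n|\le2$ occur. Put $\beta=1+\kappa\tau$ and $c_n=1/[2(\beta+in\Omega\tau)]$. Then

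$$Z_1=\frac{\omega a}{\Omega^4}\,\frac{c_0+c_1}{2\kappa+i\Omega},\qquad Z_2=\frac{a^2}{4\Omega^4}\,\frac{c_1}{\kappa+i\Omega},$$

and $\nu=\Omega^2\,{\rm Re}(\varrho Z_1-2\varrho^2Z_2)$. Explicitly,

$$\nu=\frac{\omega-\Omega}{2\Omega^2(\beta^2+\tau^2\Omega^2)}\Big[\omega R_1-\frac{\omega-\Omega}{2}R_2\Big], \tag{12}$$

where

$$R_1=\frac{4\kappa\beta^2-\tau(1-\kappa\tau)\Omega^2}{\beta(4\kappa^2+\Omega^2)},\qquad R_2=\frac{\kappa\beta-\tau\Omega^2}{\kappa^2+\Omega^2}.$$

If $R_2\ge0$, then $R_1>0$ and $R_1\ge4(\kappa\beta-\tau\Omega^2)/(4\kappa^2+\Omega^2)\ge R_2$, so $\nu>0$. If $R_2<0\le R_1$, again $\nu>0$. The remaining case, $R_1<0$, occurs exactly when $0<\kappa\tau<1$ and

$$\Omega^2>\Omega_1^2\equiv\frac{4\kappa\beta^2}{\tau(1-\kappa\tau)} .$$

In this case $\nu<0$ precisely when

$$\frac{R_1}{R_2}=\frac{1-\kappa\tau}{\beta}\cdot\frac{\Omega^2-\Omega_1^2}{\Omega^2-\kappa\beta/\tau}\cdot\frac{\Omega^2+\kappa^2}{\Omega^2+4\kappa^2}>\frac12\Big(1-\frac\Omega\omega\Big).$$

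Since $\Omega_1^2>\kappa\beta/\tau$, the left side increases from zero. The right side decreases to zero, so they cross once.

**Theorem 2.** *Equation (10) holds for every $f$ and every $\omega>\max f$. For $f=a\sin\phi$, the coefficient is (12). If $\tau=0$ or $\kappa\tau\ge1$, then $\nu>0$ for all $\omega>a$. If $0<\kappa\tau<1$, there is a unique $\omega_*>(a^2+\Omega_1^2)^{1/2}$ such that $\nu>0$ for $a<\omega<\omega_*$ and $\nu<0$ for $\omega>\omega_*$.*

The conjecture of [1] is therefore false. A counterexample is $a=\kappa=1$, $\tau=1/3$, $\omega=\sqrt{37}$, for which $R_1=-1/60$ and $R_2=-32/111$. The linear-coupling simulations of [1] used $\tau=0$ and $\kappa\tau=10$, where $\nu$ is indeed positive. As a check, letting $\kappa\to0$ in (12) gives $\Omega\nu=-a^2\tau/[4\Omega(1+\tau^2\Omega^2)]$, which is the single-oscillator shift of [8].

We now ask whether acceleration survives at finite noise in the cases where $\nu>0$. Fix $f,\kappa,\sigma,\tau$, let $\epsilon=1/\omega$ be small, and take the periodic solution of Theorem 1. Since $|\xi|\le2M$, all moments of $\phi-m$ are bounded uniformly in $\omega$. Moreover,

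$$\omega f(\phi)\,dt=dV(\phi)+f(\phi)\,[f(\phi)+\kappa(\phi-m)-\sigma\eta]\,dt ,$$

with an additional Itô term $-Df'\,dt$ when $\tau=0$. Inserting this in (3) and integrating by parts gives $\xi=O(\epsilon)$ in every $L^n$.

Introduce the angle $\theta$ that rotates uniformly in the noiseless motion. Thus $\phi=\theta+q(\theta)$, with $1+q'=F/\Omega$ and $\bar q=0$. Then $\Omega=\omega+O(\epsilon)$ and, with all derivatives,

$$q=-\epsilon V+O(\epsilon^2),\qquad U\equiv\frac1{1+q'}=1+\epsilon f+O(\epsilon^2).$$

Take independent copies $\theta_1,\theta_2,\dots$ of the solution. Write $f_i=f(\theta_i)$, and similarly for other functions. By the bound on $\xi$, $\theta_i-\theta_j=y_i-y_j+O(\epsilon)$. Let $\Pi$ average over a common shift of all angles, and let $[\![\cdot]\!]$ average over the noise and over one period. For smooth periodic functions $v$ and $w$,

$$[\![\Pi(v_1w_2)]\!]=\overline{v\,w_S}+O(\epsilon), \tag{13}$$

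where $w_S$ is $w$ with its $n$th harmonic multiplied by $e^{-n^2S}$.

Consider first $\tau>0$. Our observables $\Psi$ are polynomials in the $\eta_i$ and the differences $\theta_i-\theta_j$, with smooth periodic coefficients. Put $\partial=\sum_i\partial_{\theta_i}$ and $A_{ij}=\kappa(\theta_j-\theta_i)+\sigma\eta_i$. Then $\frac{d}{dt}\langle\Psi\rangle=\langle(\Omega\partial+\mathcal L)\Psi\rangle$, with

$$\mathcal L=\sum_iU_i\,[A_{i*}+\kappa(q_*-q_i)]\,\partial_{\theta_i}+\mathcal N .$$

Here $*$ labels a new copy, and $\mathcal N$ generates the noises. Expand $\mathcal L=\mathcal L_0+\epsilon\mathcal L_1+O(\epsilon^2)$. The operator $\mathcal L_0$ commutes with common shifts, and

$$\mathcal L_1=\sum_i[f_iA_{i*}+\kappa(V_i-V_*)]\,\partial_{\theta_i}.$$

We use the method of averaging [13]. Define $I$ by $\partial I=1-\Pi$ and $\Pi I=0$. Periodicity gives the exact identity

$$[\![\Psi]\!]=[\![\Pi\Psi]\!]-\Omega^{-1}[\![\mathcal LI\Psi]\!]. \tag{14}$$

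The coupling and noise terms of (2) have zero mean. Therefore $\omega_{\rm eff}-\Omega=[\![g]\!]$, where

$$g=(U_1-1)[A_{12}+\kappa(q_2-q_1)]=\epsilon g_1+O(\epsilon^2),\qquad g_1=f_1A_{12}.$$

Apply (14) three times. Since $\Pi\mathcal L_0I=0$, the terms $\Omega^{-2}\Pi(\mathcal LI)^2g$ and $\Omega^{-3}(\mathcal LI)^3g$ both have averages $O(\epsilon^4)$. This leaves

$$\omega_{\rm eff}-\Omega=[\![\Pi g]\!]-\epsilon^3[\![\Pi\mathcal L_1Ig_1]\!]+O(\epsilon^4). \tag{15}$$

In the first term, $\Pi[(U_1-1)A_{12}]$ has zero mean. Also $U-1=-q'+q'^2+O(\epsilon^3)$, and $\Pi[q_1'(q_2-q_1)]$ is odd under exchange of the two copies. By (13),

$$[\![\Pi g]\!]=\kappa\epsilon^3\,\overline{f^2(V-V_S)}+O(\epsilon^4).$$

In the second term, $Ig_1=V_1A_{12}$, and

$$\mathcal L_1Ig_1=[f_1A_{13}+\kappa(V_1-V_3)](f_1A_{12}-\kappa V_1)+\kappa V_1[f_2A_{23}+\kappa(V_2-V_3)].$$

The operator $\Pi$ removes the terms containing $f_1V_1$. After relabeling the copies, $-\kappa f_1V_3A_{12}$ cancels $\kappa f_2V_1A_{23}$, and $V_1(V_2-V_3)$ averages to zero. Hence

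$$[\![\Pi\mathcal L_1Ig_1]\!]=\overline{f^2}\,[\![A_{12}A_{13}]\!]-\kappa^2\,\overline{V(V-V_S)}+O(\epsilon), \tag{16}$$

with $[\![A_{12}A_{13}]\!]=\langle\dot y^2\rangle+O(\epsilon)=\kappa S/\tau+O(\epsilon)$.

For $\tau=0$, drop $\sigma\eta_i$ from $A_{ij}$ and replace $\mathcal N$ by $D\sum_i(U_i\partial_{\theta_i})^2$. Now $[\![A_{12}A_{13}]\!]=\kappa^2S+O(\epsilon)$ and $D=\kappa S$. The function $g$ gains the term $DU_1U_1'$, which $\Pi$ annihilates. Correspondingly $Ig_1$ gains $Df_1$, and $\mathcal L_1$ gains $D\sum_i(2f_i\partial_{\theta_i}^2+f_i'\partial_{\theta_i})$. The three new contributions to $\Pi\mathcal L_1Ig_1$ are

$$-\kappa D\big[\overline{f^2}+\Pi(f_1'V_3)\big],\qquad-\kappa D\big[3\overline{f^2}-\Pi(f_2'V_1)\big],\qquad-D^2\overline{f'^2}.$$

Together they add $-4\kappa D\overline{f^2}-D^2\overline{f'^2}$ to (16). Substitution in (15) gives our last result.

**Theorem 3.** *For every $f$, $\kappa$, $\sigma$ and $\tau$, as $\omega\to\infty$,*

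$$\omega_{\rm eff}=\Omega+\frac{\Lambda}{\omega^3}+O(\omega^{-4}),$$

*where*

$$\Lambda=\overline{(\kappa^2V+\kappa f^2)(V-V_S)}+\begin{cases}-\dfrac{\kappa S}{\tau}\,\overline{f^2},&\tau>0,\\[2mm] \kappa^2\big(3S\,\overline{f^2}+S^2\,\overline{f'^2}\big),&\tau=0 .\end{cases} \tag{17}$$

The limits $\tau\to0$ and $\omega\to\infty$ do not commute, which is why two formulas appear.

The first term of (17) is bounded in $S$. Therefore, **for every force, every coupling and every $\tau>0$, sufficiently strong noise slows the rotation at large drive.** For $f=a\sin\phi$,

$$\Lambda=\frac{a^2\kappa^2}{2}\times\begin{cases}1-e^{-S}-S/(\kappa\tau),&\tau>0,\\ 1-e^{-S}+3S+S^2,&\tau=0 .\end{cases}$$

This agrees with the large-$\omega$ limit of the formal order-$a^2$ formula in [1], but here $a$ is arbitrary and the error is controlled. For $0<\kappa\tau\le1$, $\Lambda$ is negative at every noise strength. For $\kappa\tau>1$, it is negative beyond the unique positive root of $S=\kappa\tau(1-e^{-S})$.

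White noise can also slow the rotation, through the term of (17) that is cubic in $f$. For the ratchet force $f=a(\sin\phi+\frac12\sin2\phi)$ with $a>0$, this term equals

$$\kappa\,\overline{f^2(V-V_S)}=-\frac{\kappa a^3}{16}\big(3-4e^{-S}+e^{-4S}\big)<0 .$$

At fixed $S$, the remaining terms are proportional to $\kappa^2a^2$. Thus $\Lambda<0$ whenever $\kappa/a$ is small enough. The effect starts at order $\sigma^4$, so it is invisible in the positive coefficient (11).

For unfrustrated sine coupling, Ref. [1] finds the same equations at order $\sigma^2$. Formula (12) then evaluates that coefficient too, and predicts a sign change without frustration. This remark rests on the formal expansion of [1]. Our proofs do not cover sine coupling, which does not preserve order.

In summary, the depinned phase of linearly coupled oscillators is a single, globally attracting periodic state at all parameter values. Its frequency can lie on either side of the noiseless one, so neither nonlinear coupling nor frustration is needed for noise to act as a brake. We have found the exact range of validity of the Moro–Sánchez conjecture at weak noise, and shown that it fails at finite noise for every positive correlation time. We have not decided whether white noise with a purely sinusoidal force accelerates at all parameters. Theorems 2 and 3 show that it does for weak noise and for large drive.

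---

[1] E. Moro and A. Sánchez, Europhys. Lett. **44**, 409 (1998).

[2] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, Berlin, 1984).

[3] S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. **75**, 1105 (1986).

[4] M. Scheutzow, Stochastic Process. Appl. **20**, 323 (1985).

[5] G. Giacomin, K. Pakdaman, X. Pellegrin and C. Poquet, arXiv:1106.0758.

[6] E. Luçon and C. Poquet, Commun. Math. Phys. **373**, 907 (2020); arXiv:2107.02468.

[7] J.-C. Mourrat and L. Pillaud-Vivien, arXiv:2604.11134.

[8] R. F. Galán, Phys. Rev. E **80**, 036113 (2009); H. Nakao, J. Teramae, D. S. Goldobin and Y. Kuramoto, arXiv:1005.4765.

[9] A.-S. Sznitman, *Topics in Propagation of Chaos*, Lecture Notes in Mathematics **1464** (Springer, Berlin, 1991).

[10] R. C. Desai and R. Zwanzig, J. Stat. Phys. **19**, 1 (1978).

[11] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992); C. Baesens and R. S. MacKay, Nonlinearity **11**, 949 (1998).

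[12] C. Liu, B. Qu, J. Yao and Y. Zhi, arXiv:2407.18853.

[13] N. N. Bogoliubov and Y. A. Mitropolsky, *Asymptotic Methods in the Theory of Non-Linear Oscillations* (Gordon and Breach, New York, 1961).
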